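\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\newtheorem*{step4}{Step 4}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[$C(K)$ spaces with a plastic unit ball]{Which $C(K)$ spaces\\ have a plastic unit ball?}
\author{Claude}
\date{Autonomous unpublished manuscript}

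\begin{abstract}
We determine the compact metrizable spaces $K$ for which the closed unit ball of $C(K)$ is plastic. This happens if and only if every continuous surjection $K\to K$ that is semi-open and one-to-one over the isolated points is a homeomorphism. In particular, the unit ball of $C[0,1]$ is not plastic, and for a zero-dimensional metrizable $K$ the ball is plastic exactly when $K$ has finitely many accumulation points. Our condition is sufficient for all compact Hausdorff spaces; it follows that the unit ball of $\ell_\infty(\Gamma)$ is plastic for every set $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A metric space is called \emph{plastic} \cite{NPW} when all its non-expansive (that is, $1$-Lipschitz) bijections onto itself are isometries. Totally bounded spaces have this property, and hence so do the balls of finite-dimensional normed spaces. Cascales, Kadets, Orihuela and Wingler \cite{CKOW} asked whether the closed unit ball $B_X$ of every real Banach space $X$ is plastic. The answer is known to be positive for the following spaces, among others (see also \cite{AKZ,HLZ}):
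\begin{itemize}
\item[-] strictly convex spaces (\cite{CKOW}), $\ell_1$ (\cite{KZ1}), and $\ell_1$-sums of strictly convex spaces (\cite{KZ2});
\item[-] the space $c$ (Leo, \cite{L});
\item[-] the spaces $C(K)$, where $K$ is compact, metrizable and has finitely many accumulation points (Fakhoury, \cite{F});
\item[-] the space $\ell_\infty$ (Haller and Leo, \cite{HL});
\item[-] the space $c_0$ (Tang, \cite{T}).
\end{itemize}
In general the answer is negative. Colbrook and Sadeghi \cite{CS} recently obtained a non-expansive bijection from $B_{\ell_1}$ onto $B_{c_0}$, and deduced that the unit ball of $c_0(\ell_1)\oplus_\infty c_0$ is not plastic.

\medskip
To our knowledge, the infinite-dimensional $C(K)$ spaces for which the question has been decided are those of \cite{F} and $\ell_\infty$. Here we decide it for every compact metrizable $K$. Let us say that a continuous map $\sigma:L\to K$ between compact Hausdorff spaces is \emph{admissible} if
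\begin{itemize}
\item[-] $\sigma$ is onto;
\item[-] $\sigma$ is semi-open: $\sigma(U)$ has non-empty interior for each non-empty open set $U\subset L$;
\item[-] each isolated point of $K$ has only one preimage.
\end{itemize}

\begin{theorem}\label{main}
Let $K$ be a compact metrizable space. Then $B_{C(K)}$ is plastic if and only if every admissible map $\sigma:K\to K$ is injective. The ``if'' part holds for every compact Hausdorff space $K$.
\end{theorem}

This follows by taking $L=K$ in the next two results.

\begin{theorem}\label{rigid}
Let $K$ and $L$ be compact Hausdorff spaces, and let $F:B_{C(L)}\to B_{C(K)}$ be a non-expansive bijection. There exist a continuous function $\alpha:L\to\{-1,1\}$ and an admissible map $\sigma:L\to K$ such that
\[ F^{-1}(g)(x)=\alpha(x)\,g(\sigma(x)) \]
whenever $g$ is identically $1$, or identically $-1$, in a neighbourhood of $\sigma(x)$. If $\sigma$ is injective, then this formula holds for all $g$ and $x$, so that $F$ is an isometry.
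\end{theorem}

\begin{theorem}\label{flexible}
Let $K$ and $L$ be compact metrizable spaces. If there is a non-injective admissible map $\sigma:L\to K$, then there is a non-expansive bijection $F:B_{C(L)}\to B_{C(K)}$ which is not an isometry.
\end{theorem}

We denote by $K'$ the set of accumulation points of $K$, and we call a compact space \emph{Hopfian} if all its continuous surjections onto itself are injective. Finite spaces are Hopfian. So is Cook's non-degenerate metric continuum \cite{C}, whose only non-constant continuous self-map is the identity.

\begin{corollary}\label{hopf}
If $K$ is a compact Hausdorff space and $K'$ is Hopfian, then $B_{C(K)}$ is plastic. This applies to every compact Hausdorff space with finitely many accumulation points, and to Cook's continuum.
\end{corollary}
\begin{proof}
An admissible map $K\to K$ permutes the isolated points and maps $K'$ onto $K'$ (Lemma~\ref{isol} below), so it is injective.
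\end{proof}

The next case was left open in \cite{HL}.

\begin{corollary}
The unit ball of $\ell_\infty(\Gamma)$ is plastic for every set $\Gamma$.
\end{corollary}
\begin{proof}
We have $\ell_\infty(\Gamma)=C(\beta\Gamma)$. An admissible map $\beta\Gamma\to\beta\Gamma$ permutes $\Gamma$, and the continuous extension of a permutation of $\Gamma$ is a homeomorphism of $\beta\Gamma$.
\end{proof}

\begin{corollary}
The unit ball of $C[0,1]$ is not plastic. More generally, $B_{C(K)}$ is not plastic if $K$ is compact, metrizable and has an open subset homeomorphic to $\R^n$ for some $n\geqslant1$.
\end{corollary}
\begin{proof}
Identify this open subset with $\R^n$. Let $\varphi$ be the piecewise affine function taking the values $0,\frac23,\frac13,1$ at $0,\frac13,\frac23,1$. Put $\sigma(x)=\varphi(|x|)\,x/|x|$ for $x\in\R^n$ with $0<|x|\leqslant1$, and $\sigma(x)=x$ at all other points of $K$. This map is admissible and not injective.
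\end{proof}

Among zero-dimensional metrizable spaces, the hypothesis of \cite[Theorem~1.1]{F} turns out to be necessary. For instance, the Cantor set and the ordinal $\omega^2+1$ give non-plastic balls.

\begin{corollary}\label{zero}
Let $K$ be a compact metrizable space.
\begin{enumerate}[label={\rm \arabic*)}]
\item If the isolated points are dense in $K$, then $B_{C(K)}$ is plastic if and only if $K'$ is Hopfian.
\item If $K$ is zero-dimensional, then $B_{C(K)}$ is plastic if and only if $K'$ is finite.
\end{enumerate}
\end{corollary}

For non-metrizable spaces we do not have a characterization: the condition of Theorem~\ref{main} is sufficient, but Example~\ref{nonmet} shows that it is not necessary. In particular, we do not decide the case of $L_\infty(0,1)$.

\medskip
Section~\ref{S2} contains preliminary material. Theorem~\ref{rigid} is proved in Section~\ref{S3}. As in \cite{L} and \cite{F}, we first extract $\alpha$ and $\sigma$ and then enlarge step by step the range of values that are preserved. Those papers obtain $\sigma$ from the isolated points; we use instead a covering property of the sets $\{g=1\}$, which is available in any compact space. The midpoint arguments in Lemma~\ref{identity} were suggested by Tang's proof for $c_0$ \cite{T}. Theorem~\ref{flexible} is proved in Section~\ref{S4}. Its overall scheme is due to Colbrook and Sadeghi \cite{CS}: injectivity is obtained by encoding a point in the asymptotic behaviour of its image, and surjectivity by mapping closed sets onto successive Borel remainders. What has to be added is a way of doing this under the constraints imposed by Theorem~\ref{rigid}. In Section~\ref{S5} we prove Corollary~\ref{zero}, remove the assumption of zero-dimensionality from \cite[Theorem~1.2]{F}, and give Example~\ref{nonmet}.

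\section{Preliminary facts}\label{S2}

All functions are real-valued. We write $B_K$ for $B_{C(K)}$, we identify real numbers with constant functions, and we put $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. ``Near $A$'' means ``on a neighbourhood of $A$''. By Urysohn's Lemma, given two disjoint closed subsets of $K$, some $g\in B_K$ equals $1$ near the first one and $-1$ near the second one.

We denote by $\med(a,b,c)$ the median of three real numbers. It is non-decreasing in each variable and $1$-Lipschitz for the sup norm of $\R^3$. For $r\geqslant0$ we set $[t]_r=\med(-r,t,r)$. These operations are applied pointwise to functions.

\begin{lemma}\label{isol}
If $\sigma:L\to K$ is admissible, then $\sigma$ maps $L\setminus L'$ bijectively onto $K\setminus K'$, and $\sigma(L')=K'$.
\end{lemma}
\begin{proof}
If $x$ is isolated, then $\{\sigma(x)\}$ has non-empty interior, so $\sigma(x)$ is isolated. If $\sigma(x)$ is isolated, then its fibre is open and equal to $\{x\}$. Since $\sigma$ is onto, the result follows.
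\end{proof}

We need two classical results of descriptive set theory \cite[Theorems 13.7 and 15.1]{K}.

\begin{theorem}\label{dst}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}[label={\rm \arabic*)}]
\item Every Borel subset of $Y$ is the image of a closed subset of $\N^\N$ under a continuous bijection.
\item If $\Phi:X\to Y$ is continuous, and injective on a Borel set $E$, then $\Phi(E)$ is Borel.
\end{enumerate}
\end{theorem}

The following lemma is a variant of \cite[Lemma 2.1]{CS}, combined with an explicit extension formula.

\begin{lemma}\label{tree}
Let $K$ and $L$ be compact metric spaces. Let $Z\subset L$ be a union of infinitely many pairwise disjoint non-empty open sets, and let $f_0\in B_L$ satisfy $|f_0|=1$ on $Z$. For any Borel set $E\subset C(K)$ of diameter at most $2^{-7}$, there exist a closed set $A\subset B_L$ and a $\frac14$-Lipschitz map $R:B_L\to C(K)$ such that
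\begin{enumerate}[label={\rm \arabic*)}]
\item every $a\in A$ agrees with $f_0$ outside $Z$;
\item $R$ maps $A$ bijectively onto $E$;
\item if $f\notin A$, then $R(f)$ is a Lipschitz function on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $E$ is empty, take $A=\emptyset$ and $R=0$. Otherwise, let $\psi:S\to E$ be a continuous bijection with $S\subset\N^\N$ closed, and put $\delta=2^{-8}$. Choose countable partitions $\mathcal P_0=\{S\},\mathcal P_1,\mathcal P_2,\dots$ of $S$ into non-empty clopen sets, each refining the previous one, such that for $P\in\mathcal P_r$ the elements of $P$ have the same first $r$ terms and $\psi(P)$ has diameter at most $2\delta4^{-r}$. Members of different partitions are regarded as distinct. Denote by $P_r(\nu)$ the member of $\mathcal P_r$ containing $\nu\in S$.

Choose continuous functions $\chi_P:L\to[0,1]$ of norm $1$, for $P\in\bigcup_{r\geqslant1}\mathcal P_r$, such that the sets $\{\chi_P>0\}$ are pairwise disjoint and contained in $Z$. Define
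\[ a_\nu=f_0\cdot\Bigl(1-\sum_{r\geqslant1}2^{-r}\chi_{P_r(\nu)}\Bigr)\in B_L,\qquad A_P=\{a_\nu;\;\nu\in P\},\qquad A=A_S. \]
If $\nu\neq\nu'$ and $r$ is the first integer with $P_r(\nu)\neq P_r(\nu')$, then $\|a_\nu-a_{\nu'}\|=2^{-r}$. So $\nu\mapsto a_\nu$ is injective. Moreover, if $(a_{\nu_i})$ is a Cauchy sequence, then $P_r(\nu_i)$ is eventually constant for each $r$; hence $\nu_i$ converges to some $\nu\in S$, and $a_{\nu_i}\to a_\nu$. Thus $A$ is closed.

Lipschitz functions are dense in $C(K)$, so for $P\in\mathcal P_r$ we can choose a Lipschitz function $q_P$ within $3\delta4^{-r}$ of every point of $\psi(P)$. For $r\geqslant1$, let $P^*$ be the member of $\mathcal P_{r-1}$ containing $P$; then $\|q_P-q_{P^*}\|\leqslant15\,\delta4^{-r}$. Put
\[ R_r(f)=\sum_{P\in\mathcal P_r}\bigl(1-2^{r+1}\dist(f,A_P)\bigr)^+\,(q_P-q_{P^*}),\qquad R(f)=q_S+\sum_{r\geqslant1}R_r(f). \]
The sets $A_P$, $P\in\mathcal P_r$, are at mutual distance at least $2^{-r}$, so $R_r(f)$ has at most one non-zero term. Hence $R_r$ is bounded by $15\,\delta4^{-r}$ and has Lipschitz constant at most $2\cdot2^{r+1}\cdot15\,\delta4^{-r}=60\,\delta2^{-r}$. It follows that $R$ is $\frac14$-Lipschitz. We have $R(a_\nu)=\lim_r q_{P_r(\nu)}=\psi(\nu)$, which gives 2). If $f\notin A$, then $R_r(f)=0$ for all large $r$, which gives 3).
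\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{S3}

In this section, $K$ and $L$ are compact Hausdorff spaces, $F:B_L\to B_K$ is a non-expansive bijection, and $G=F^{-1}$.

\subsection{A reduction}
We start with an argument from \cite[Theorem 2.3]{CKOW}.

\begin{fact}
We have $F(0)=0$. The function $\alpha=G(1)$ satisfies $|\alpha|\equiv1$ and $G(-1)=-\alpha$.
\end{fact}
\begin{proof}
If $z\in B_L$ is within distance $1$ of both $G(1)$ and $G(-1)$, then $F(z)$ is within distance $1$ of both $1$ and $-1$, so $F(z)=0$. This applies to $z=0$; by injectivity, there is no other such $z$. Taking $z=\frac12(G(1)+G(-1))$ gives $G(-1)=-\alpha$, and then $z=1-|\alpha|$ gives $|\alpha|\equiv1$.
\end{proof}

Replacing $F$ by $f\mapsto F(\alpha f)$, we may and do assume that $F$ is \emph{normalized}, meaning that $F(1)=1$ and $F(-1)=-1$. Comparing $f$ with $1$ and with $-1$, we get
\begin{equation}\label{minmax}
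\min f\leqslant F(f)\leqslant\max f\qquad\text{for all }f\in B_L.
\end{equation}
In particular, $F$ fixes the constants. The map $f\mapsto-F(-f)$ is normalized too; ``by symmetry'' will mean that we apply a statement to this map.

\begin{lemma}\label{sigma}
There is an admissible map $\sigma:L\to K$ such that, for $g\in B_K$, $x\in L$ and $s=\pm1$,
\begin{equation}\label{peak}
g=s\text{ near }\sigma(x)\quad\Longrightarrow\quad G(g)(x)=s.
\end{equation}
Moreover, if $f\in B_L$, $k\in K$ and $t>0$, then
\begin{equation}\label{upper}
\sigma(\{f\geqslant t\})\cap\bigl(\{k\}\cup\sigma(\{f\leqslant-t\})\bigr)=\emptyset\quad\Longrightarrow\quad F(f)(k)\leqslant t.
\end{equation}
\end{lemma}

We divide the proof into four steps.

\begin{step1}
If $g_1,\dots,g_n\in B_K$ and $\max_i g_i\equiv1$, then $\max_i G(g_i)\equiv1$.
\end{step1}
\begin{proof}
Let $f=\frac12(\max_i G(g_i)-1)$, so that $-1\leqslant f\leqslant0$. For each $i$ we have $G(g_i)-f\leqslant1$ and $f-G(g_i)\leqslant1$. Hence $\|F(f)-g_i\|\leqslant1$, and $F(f)\geqslant0$ on $\{g_i=1\}$. These sets cover $K$, and $F(f)\leqslant0$ by \eqref{minmax}. So $F(f)=0$, and $f=0$ by injectivity.
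\end{proof}

\begin{step2}
There is a continuous surjection $\sigma:L\to K$ satisfying \eqref{peak}.
\end{step2}
\begin{proof}
Fix $x\in L$. Suppose that for each $k\in K$ there is $g_k\in B_K$, equal to $1$ near $k$, with $G(g_k)(x)<1$. By compactness, finitely many of the sets $\{g_k=1\}$ cover $K$, which contradicts Step~1. So there is $k_+\in K$ such that $G(g)(x)=1$ whenever $g=1$ near $k_+$. By symmetry, there is $k_-\in K$ such that $G(g)(x)=-1$ whenever $g=-1$ near $k_-$. If $k_+\neq k_-$, some $g$ meets both conditions, which is absurd. We set $\sigma(x)=k_+=k_-$.

Let $V$ be an open neighbourhood of $\sigma(x)$, and take $g$ equal to $1$ near $\sigma(x)$ and to $-1$ near $K\setminus V$. By \eqref{peak}, the open set $\{G(g)>0\}$ contains $x$ and is mapped into $V$ by $\sigma$. So $\sigma$ is continuous. If the compact set $\sigma(L)$ were not all of $K$, some $g\neq1$ would be equal to $1$ near $\sigma(L)$, and we would get $G(g)=1=G(1)$.
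\end{proof}

\begin{step3}
The implication \eqref{upper} holds. In particular,
\begin{equation}\label{fibre}
0\leqslant F(f)(k)\leqslant\max_{\sigma^{-1}(k)}f\qquad\text{if }f\geqslant0.
\end{equation}
\end{step3}
\begin{proof}
Take $g$ equal to $1$ near $\sigma(\{f\geqslant t\})$ and to $-1$ near $\{k\}\cup\sigma(\{f\leqslant-t\})$. Then $G(g)=1$ on $\{f\geqslant t\}$ and $G(g)=-1$ on $\{f\leqslant-t\}$, so $\|f-G(g)\|\leqslant1+t$. Hence $F(f)(k)+1\leqslant1+t$. If $f\geqslant0$, this applies to every $t>\max_{\sigma^{-1}(k)}f$; the lower bound in \eqref{fibre} comes from \eqref{minmax}.
\end{proof}

\begin{step4}
The map $\sigma$ is admissible.
\end{step4}
\begin{proof}
Let $U\subset L$ be open and non-empty, and let $f\geqslant0$ be a non-zero element of $B_L$ vanishing outside $U$. Then $F(f)\neq0$, and by \eqref{fibre} the non-empty open set $\{F(f)>0\}$ is contained in $\sigma(U)$.

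Now let $k\in K$ be isolated, so that $U=\sigma^{-1}(k)$ is clopen. By \eqref{fibre}, $F$ maps the convex set of all $f\geqslant0$ in $B_L$ vanishing outside $U$ into the segment $[0,\ind_{\{k\}}]$. If $U$ had two points, this convex set would contain a non-degenerate triangle, which admits no continuous injection into a segment.
\end{proof}

Suppose now that $\sigma$ is injective, hence a homeomorphism. Replacing $F$ by $g\mapsto F(g\circ\sigma)$, we may assume that $L=K$ and that $\sigma$ is the identity. So the next lemma completes the proof of Theorem~\ref{rigid}.

\subsection{The main lemma}

\begin{lemma}\label{identity}
If $L=K$ and $\sigma$ is the identity map, then $F(f)=f$ for all $f\in B_K$.
\end{lemma}

By \eqref{upper} and symmetry, we have
\begin{equation}\label{shrink}
-f^-\leqslant F(f)\leqslant f^+\qquad\text{for all }f\in B_K.
\end{equation}
Consequently, for all $g\in B_K$,
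\begin{equation}\label{expand}
G(g)\geqslant g\ \text{ on }\{g>0\}\qquad\text{and}\qquad G(g)\leqslant g\ \text{ on }\{g<0\}.
\end{equation}
Lower bounds for $F(f)$ will come from the following observation:
\begin{equation}\label{test}
g(k)=1\quad\Longrightarrow\quad F(f)(k)\geqslant1-\|f-G(g)\|.
\end{equation}

\begin{step1}
If $0<\eps<1$ and $g\in B_K$ satisfies $g\geqslant\eps$, then $G(g)=\eps$ on $V=\Int\{g=\eps\}$.
\end{step1}
\begin{proof}
Let $f=G(g)$, so that $\eps\leqslant f\leqslant1$. Let $\theta:K\to[0,1]$ be continuous and vanish outside $V$. Put $c=\frac12(1+\eps)$ and $z=c+\frac12\theta\cdot(f-\eps)$. Then $c\leqslant z\leqslant1$, and
\[ f-z\leqslant1-c=c-\eps,\qquad z-f\leqslant c-\eps. \]
So $F(z)\leqslant g+c-\eps=c$ on $V$. Outside $V$, we have $F(z)\leqslant z=c$ by \eqref{shrink}. Since $F(z)\geqslant c$ by \eqref{minmax}, we get $F(z)=c=F(c)$. Hence $z=c$, that is, $\theta\cdot(f-\eps)=0$. As $\theta$ is arbitrary, $f=\eps$ on $V$.
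\end{proof}

\begin{step2}
If $\|f\|\leqslant\frac12$, then $F(f)=f$.
\end{step2}
\begin{proof}
We first show that if $f\in B_K$, $f\geqslant-\frac12$ and $f(k)=\frac12$, then $F(f)(k)\geqslant\frac12$. Given $0<\eps<\frac12$, let $\varphi$ be the continuous function equal to $\eps$ on $[-1,\frac12-\eps]$, equal to $1$ on $[\frac12,1]$, and affine in between. Let $g=\varphi\circ f$.
\begin{itemize}
\item[-] On $\Int\{g=\eps\}$, we have $|f|\leqslant\frac12$, and $G(g)=\eps$ by Step~1.
\item[-] On $\{g>\eps\}$, we have $g\leqslant G(g)\leqslant1$ by \eqref{expand}. At each point of this set, either $f\geqslant\frac12$ and $G(g)=1$, or $\frac12-\eps<f<\frac12$.
\end{itemize}
In all cases $|f-G(g)|\leqslant\frac12+\eps$. The union of these two open sets is dense, so $\|f-G(g)\|\leqslant\frac12+\eps$. By \eqref{test}, $F(f)(k)\geqslant\frac12-\eps$, and we let $\eps\to0$.

Now let $\|f\|\leqslant\frac12$ and $f(k)=t>0$. The above applies to $f+\frac12-t$, so $F(f)(k)\geqslant\frac12-(\frac12-t)=t$. Together with \eqref{shrink} and symmetry, this gives $F(f)=f$.
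\end{proof}

\begin{step3}
For every $g\in B_K$, we have $G(g)=0$ on $\Int\{g=0\}$.
\end{step3}
\begin{proof}
Let $f=G(g)$. If the claim fails, we may assume by symmetry that $g=0$ and $f>0$ on some non-empty open set $V$. Let $\theta:K\to[0,1]$ be continuous, vanish outside $V$ and satisfy $\theta(k)=1$ for some $k\in V$. Put $z=\frac12(f+\theta)$. Then $\|z-f\|\leqslant\frac12$, so $|F(z)|\leqslant\frac12$ on $V$. Outside $V$, we have $|F(z)|\leqslant|z|\leqslant\frac12$. By Step~2, $F(F(z))=F(z)$, and hence $z=F(z)$. This is impossible because $z(k)>\frac12$.
\end{proof}

For $0\leqslant r<1$, let $(\mathrm S_r)$ be the statement: $G(g)=g$ on $\Int\{|g|\leqslant r\}$ for every $g\in B_K$. Step~3 is $(\mathrm S_0)$.

\begin{step4}
If $(\mathrm S_r)$ holds and $t=\frac12(1+r)$, then $G(g)=g$ on $\{|g|<t\}$ for every $g\in B_K$.
\end{step4}
\begin{proof}
Let $f\in B_K$ and $k\in K$, and assume first that $f(k)\geqslant t$. Given $0<\eps<t-r$, let $\varphi$ be the odd continuous function with $\varphi(s)=\min(s,r)$ on $[0,t-\eps]$, equal to $1$ on $[t,1]$, and affine in between. Let $g=\varphi\circ f$.
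\begin{itemize}
\item[-] On $\Int\{|g|\leqslant r\}$, we have $G(g)=g$ and $|f-g|\leqslant t-r=1-t$.
\item[-] At each point of $\{g>r\}$, by \eqref{expand}, either $f\geqslant t$ and $G(g)=1$, or $t-\eps<f<t$ and $r\leqslant G(g)\leqslant1$. So $|f-G(g)|\leqslant1-t+\eps$ on this set, and likewise on $\{g<-r\}$.
\end{itemize}
By density, $\|f-G(g)\|\leqslant1-t+\eps$. Using \eqref{test} and letting $\eps\to0$, we get $F(f)(k)\geqslant t$.

If $f(k)<t$, we apply this to $\min(f+t-f(k),1)$, which is within $t-f(k)$ of $f$, and obtain $F(f)(k)\geqslant f(k)$. Thus $F(f)\geqslant\min(f,t)$ for all $f\in B_K$, and by symmetry $F(f)\leqslant\max(f,-t)$. These two inequalities force $f=F(f)$ on $\{|F(f)|<t\}$.
\end{proof}

By Step~4, $(\mathrm S_r)$ implies $(\mathrm S_{r'})$ for all $r'<\frac12(1+r)$. Starting from $r=0$, we see that $(\mathrm S_r)$ holds for every $r<1$. So $G(g)=g$ on $\{|g|<1\}$, and also on $\{|g|=1\}$ by \eqref{expand}. This proves Lemma~\ref{identity}.

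\section{Proof of Theorem \ref{flexible}}\label{S4}

In this section, $K$ and $L$ are compact metrizable spaces, $d$ is a compatible metric on $K$, and $\sigma:L\to K$ is admissible and not injective. Let
\[ M=\{p\in K;\;\sigma^{-1}(p)\text{ has at least two points}\}, \]
and fix $p_0\in M$. By Lemma~\ref{isol}, $M\subset K'$ and $\sigma^{-1}(M)\subset L'$.

We first construct a non-expansive injection $F_0:B_L\to B_K$. We then modify it on a sequence of disjoint open sets $\Omega_n$, in order to reach the points that it misses.

\subsection{A non-expansive injection}
List without repetition, as $U_1,U_2,\dots$, the singletons $\{x\}$ with $x$ isolated in $L$, together with those non-empty members of a countable base of $L$ that contain no isolated point. Every non-empty open subset of $L$ contains some $U_j$.

We choose pairwise distinct points $k_j\in\Int\sigma(U_j)\setminus\{p_0\}$. If $U_j=\{x\}$, we take $k_j=\sigma(x)$. In the other case, $\Int\sigma(U_j)$ is non-empty and contains no isolated point of $K$, by Lemma~\ref{isol}; so it is infinite, and we can avoid $p_0,k_1,\dots,k_{j-1}$. Let $\phi_j$ be a small positive multiple of the distance to the closed set $(K\setminus\Int\sigma(U_j))\cup\{p_0,k_1,\dots,k_{j-1}\}$, such that both the norm and the Lipschitz constant of $\phi_j$ are at most $2^{-j-3}$. Thus
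\begin{equation}\label{phi}
\{\phi_j>0\}\subset\sigma(U_j),\qquad\phi_j(p_0)=0,\qquad\phi_j(k_j)>0,\qquad\phi_j(k_i)=0\ \text{ for }i<j.
\end{equation}
For $f\in B_L$, $k\in K$ and $t\in\R$, define
\[ \pi_j(f,t)=\med\Bigl(\inf_{U_j}f,\ t,\ \sup_{U_j}f\Bigr),\qquad\lambda(f,k,t)=t+\sum_{j\geqslant1}\phi_j(k)\bigl(\pi_j(f,t)-t\bigr). \]
This is a convex combination of $t$ and the numbers $\pi_j(f,t)$, in which $t$ has weight at least $\frac78$. Hence $|\lambda(f,k,t)|\leqslant1$ if $|t|\leqslant1$, and
\begin{gather}
|\lambda(f,k,t)-\lambda(f',k,t')|\leqslant\max\bigl(\|f-f'\|,|t-t'|\bigr),\label{L1}\\
\tfrac78(t'-t)\leqslant\lambda(f,k,t')-\lambda(f,k,t)\leqslant t'-t\qquad\text{if }t\leqslant t',\label{L2}\\
|\lambda(f,k,t)-\lambda(f',k',t)|\leqslant\tfrac18\|f-f'\|+\tfrac18(1+|t|)\,d(k,k').\label{L3}
\end{gather}
For $h\in C(K)$, put $\Lambda_f(h)(k)=\lambda(f,k,h(k))$. By \eqref{L2}, for each $g\in C(K)$ there is a unique function $h$ with $\lambda(f,k,h(k))=g(k)$ for all $k$, and it is bounded. By \eqref{L2} and \eqref{L3}, there is a constant $C$ such that
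\[ \tfrac78|h(k)-h(k')|-C\,d(k,k')\leqslant|g(k)-g(k')|\leqslant|h(k)-h(k')|+C\,d(k,k'). \]
So $\Lambda_f$ is an order-preserving bijection of $C(K)$, as is its inverse, and both preserve the classes of Lipschitz functions and of H\"older functions of a given exponent. The same two inequalities give
\begin{equation}\label{inverse}
\tfrac78\,\|\Lambda_f^{-1}(g)-\Lambda_{f'}^{-1}(g')\|\leqslant\|g-g'\|+\tfrac18\|f-f'\|.
\end{equation}
Finally, by \eqref{L1}, if $H:B_L\to B_K$ is non-expansive, then so is $f\mapsto\Lambda_f(H(f))$, with values in $B_K$. All our maps will have this form.

\smallskip
For $f\in B_L$, let
\[ m(f)=\inf\bigl\{|\med(f(u),0,f(v))|;\;u\neq v,\ \sigma(u)=\sigma(v)\bigr\}. \]
The function $m$ is $1$-Lipschitz. On each fibre $\sigma^{-1}(p)$ with $p\in M$, the function $[f]_{m(f)}$ is constant, equal to $m(f)$ or to $-m(f)$. Since $\sigma$ is a quotient map, there is $H_0(f)\in B_K$ such that
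\[ H_0(f)\circ\sigma=[f]_{m(f)},\qquad\text{and}\qquad|H_0(f)|=m(f)\ \text{ on }M. \]
The map $H_0:B_L\to B_K$ is non-expansive and vanishes outside the open set $\Omega_0=\{m>0\}$. We define $F_0(f)=\Lambda_f(H_0(f))$.

\begin{lemma}\label{F0}
The map $F_0$ is injective. Moreover:
\begin{enumerate}[label={\rm \arabic*)}]
\item if $g\in F_0(B_L)$, then $|g(w)|\leqslant|g(p)|+d(w,p)$ for all $p\in M$ and $w\in K$;
\item if $g\in B_K$ and $|g|=1$ on $M$, then $F_0(g\circ\sigma)=g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $f\in B_L$, and write $m=m(f)$, $h=H_0(f)$, $r=f-[f]_m=f-h\circ\sigma$ and $\rho_j=\med(\inf_{U_j}r,0,\sup_{U_j}r)$. We claim that
\[ \pi_j(f,h(k))-h(k)=\rho_j\qquad\text{for all }k\in\sigma(U_j). \]
If $\inf_{U_j}f>m$, then $h(k)=m$ and both sides equal $\inf_{U_j}f-m$. If $\sup_{U_j}f<-m$, then $h(k)=-m$ and both sides equal $\sup_{U_j}f+m$. Otherwise $\rho_j=0$, and the interval $I=[\inf_{U_j}f,\sup_{U_j}f]$ meets $[-m,m]$. Then $h(k)$, being the point of $[-m,m]$ nearest to some point of $I$, belongs to $I$; so the left-hand side is $0$ as well.

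By \eqref{phi}, it follows that
\[ F_0(f)=h+e,\qquad\text{where }e=\sum_j\rho_j\phi_j. \]
The three cases above also show that $h(k)=m$ if $\rho_j\phi_j(k)>0$, and $h(k)=-m$ if $\rho_j\phi_j(k)<0$. Hence
\[ [F_0(f)]_m=h\qquad\text{and}\qquad|F_0(f)|=|h|+|e|. \]
Since $|h|\leqslant m$ with equality on $M$, and $e$ is $1$-Lipschitz, we get 1). In the situation of 2), $f=g\circ\sigma$ has $m=1$, $h=g$ and $r=0$, so $F_0(f)=g$.

Finally, $f$ can be recovered from $F_0(f)$. Indeed, $m=|F_0(f)(p_0)|$, and this determines $h$ and $e$. Evaluating $e$ at $k_1,k_2,\dots$ and using \eqref{phi}, we find $\rho_1,\rho_2,\dots$ in turn. These numbers determine $r$, because $\inf_{U_j}r\leqslant\rho_j\leqslant\sup_{U_j}r$ and every non-empty open set contains some $U_j$. Then $f=r+h\circ\sigma$.
\end{proof}

\subsection{A sequence of disjoint open sets}
Let $Y$ be the set of all $g\in B_K$ such that $|g(p)|<1$ for some $p\in M$. By the Lindel\"of property, we can find $g_n\in B_K$, $p_n\in M$ and $0<\delta_n\leqslant2^{-8}$, for $n\geqslant1$, such that $|g_n(p_n)|<1-3\delta_n$ and each element of $Y$ belongs to infinitely many of the sets
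\[ O_n=\{g\in B_K;\;\|g-g_n\|<\delta_n\}. \]
For each $n$, we make the following choices:
\begin{itemize}
\item[-] a function $b_n\in B_K$, equal to $1$ on $\{g_n\geqslant\frac14\}$ and to $-1$ on $\{g_n\leqslant-\frac14\}$, which is identically $1$ or identically $-1$ near each of $p_1,\dots,p_n$;
\item[-] a Lipschitz function $\gamma_n:K\to[1-\delta_n,1]$, equal to $1-\delta_n$ near $p_n$, and equal to $1$ on $\{|g_n|\geqslant1-3\delta_n\}$;
\item[-] an open neighbourhood $W_n$ of $p_n$ on which $\gamma_n=1-\delta_n$ and $b_n$ is equal to a constant $s_n=\pm1$.
\end{itemize}
Every $g\in O_n$ then satisfies
\begin{equation}\label{gamma}
|g|\leqslant\gamma_n\ \text{ on }K,\qquad|g|\leqslant1-2\delta_n\ \text{ on }W_n.
\end{equation}

\begin{lemma}\label{regions}
There exist $f_n\in B_L$ and $Z_n\subset L$, for $n\geqslant1$, such that $Z_n$ is a union of infinitely many pairwise disjoint non-empty open sets, $|f_n|=1$ on $Z_n$, and the following holds. Put
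\[ c_n(f)=\Bigl(1-\sup_{L\setminus Z_n}|f-f_n|\Bigr)^+,\qquad\Omega_n=\{f\in B_L;\;c_n(f)>0\}. \]
\begin{enumerate}[label={\rm \arabic*)}]
\item Each $f\in\Omega_n$ takes both a positive and a negative value on $\sigma^{-1}(p_n)$.
\item The open sets $\Omega_0,\Omega_1,\Omega_2,\dots$ are pairwise disjoint.
\item If $a\in B_L$ agrees with $f_n$ outside $Z_n$, and $g\in O_n$, then $|\Lambda_a^{-1}(g)|\leqslant\gamma_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u_n\neq v_n$ in $\sigma^{-1}(p_n)$; these points are not isolated. We define $f_n$ and $Z_n$ by induction, ensuring that
\begin{itemize}
\item[$(*)_n$] $f_n=s_n$ near $u_n$, $f_n=-s_n$ near $v_n$, and both $u_n$ and $v_n$ are accumulation points of the closed set $L\setminus Z_n$.
\end{itemize}
Fix $J$ with $2^{-J}\leqslant\delta_n$. Let $\Phi\subset L\setminus\{v_n\}$ be a finite set containing:
\begin{itemize}
\item[-] the point $u_n$;
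\item[-] for each $i<n$, two points $u_i',v_i'\notin Z_i$ with $f_i(u_i')=s_i$, $f_i(v_i')=-s_i$ and $b_n(\sigma(u_i'))=b_n(\sigma(v_i'))=b_n(p_i)$; by $(*)_i$, we find them close to $u_i$ and $v_i$;
\item[-] for each $j\leqslant J$, a point of the open set $U_j\cap\sigma^{-1}(W_n)$, if this set is non-empty.
\end{itemize}
Let $V\subset\sigma^{-1}(W_n)$ be an open neighbourhood of $v_n$ whose closure misses $\Phi$. Let $\theta:L\to[0,1]$ be continuous, vanish outside $V$ and be equal to $1$ near $v_n$. We put
\[ f_n=(1-2\theta)\cdot(b_n\circ\sigma). \]
Take a sequence of distinct points of $\Int\{\theta=1\}\setminus\{v_n\}$ converging to $v_n$, and surround them by pairwise disjoint open subsets of $\Int\{\theta=1\}\setminus\{v_n\}$. Let $Z_n$ be the union of every second one of these sets. Then $Z_n\subset V$, $|f_n|=1$ on $Z_n$, and $(*)_n$ holds.

Property 1) follows from $(*)_n$. It implies that $m=0$ on $\Omega_n$, so $\Omega_n\cap\Omega_0=\emptyset$. For $1\leqslant i<n$, we have $f_n(u_i')=f_n(v_i')=\pm1$. So $|f_n-f_i|=2$ at one of these two points, which lie outside $Z_i\cup Z_n$. Hence $\Omega_i\cap\Omega_n=\emptyset$, and 2) is proved.

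For 3), by \eqref{L2} it is enough to show that $\lambda(a,k,-\gamma_n(k))\leqslant g(k)\leqslant\lambda(a,k,\gamma_n(k))$ for all $k\in K$. We prove the second inequality; the first one is obtained by changing signs. Write $t=\gamma_n(k)$. We always have $\lambda(a,k,t)\geqslant t-\frac14\geqslant\frac12$, so we may assume that $g(k)>\frac12$. Then $b_n(k)=1$. Note that $a=b_n\circ\sigma$ outside $V$, and that $\pi_j(a,t)\geqslant t$ as soon as $a$ takes the value $1$ on $U_j$. Recall also that $U_j$ meets $\sigma^{-1}(k)$ whenever $\phi_j(k)>0$.
\begin{itemize}
\item[-] If $k\notin W_n$, then $a=1$ on $\sigma^{-1}(k)$. So $\lambda(a,k,t)\geqslant t\geqslant g(k)$ by \eqref{gamma}.
\item[-] If $k\in W_n$, then $s_n=1$. For $j\leqslant J$ with $\phi_j(k)>0$, the set $U_j$ contains a point of $\Phi\cap\sigma^{-1}(W_n)$, and $a=1$ at this point. So, by \eqref{gamma},
\[ \lambda(a,k,t)\geqslant t-2\sum_{j>J}\|\phi_j\|\geqslant1-2\delta_n\geqslant g(k).\qedhere \]
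\end{itemize}
\end{proof}

\subsection{The main lemma}
For $n\geqslant0$, let $\mathcal H_n$ be the set of all $g\in B_K$ which are H\"older with exponent $1/(4n+1)$. These sets are $F_\sigma$ and increase with $n$. By Theorem~\ref{dst} and Lemma~\ref{F0}, $F_0(B_L)$ is Borel. So
\[ T_n=\mathcal H_n\setminus\bigl(\mathcal H_{n-1}\cup F_0(B_L)\bigr),\qquad n\geqslant1, \]
are pairwise disjoint Borel sets, all disjoint from $F_0(B_L)$.

\begin{lemma}\label{local}
Let $n\geqslant1$ and let $E\subset O_n$ be Borel. There exist a set $A\subset\Omega_n$ and a non-expansive map $H_n:B_L\to B_K$, vanishing outside $\Omega_n$, such that the map $F_n(f)=\Lambda_f(H_n(f))$ sends $A$ bijectively onto $E$ and sends $\Omega_n\setminus A$ injectively into $T_n$.
\end{lemma}

Let $A$ and $R$ be given by Lemma~\ref{tree} for $Z_n$, $f_n$ and $E$. Then $c_n=1$ on $A$. By \eqref{inverse}, the map $D(f)=\Lambda_f^{-1}(R(f))$ has Lipschitz constant at most $\frac87(\frac14+\frac18)=\frac37$. If $f\notin A$, then $D(f)$ is a Lipschitz function on $K$. If $a\in A$, then $|D(a)|\leqslant\gamma_n$ by Lemma~\ref{regions}.

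\smallskip
Next we define a function which encodes $f$ in its behaviour at $p=p_n$. Choose points $w_i\neq p$ such that the numbers $t_i=d(w_i,p)$ satisfy $t_1\leqslant1$ and $t_{i+1}\leqslant t_i/2$, and such that $W_n$ contains the ball of centre $p$ and radius $2t_1$. Put $\psi_i=(1-4d(\cdot,w_i)/t_i)^+$. The sets $\{\psi_i>0\}$ are pairwise disjoint subsets of $W_n\setminus\{p\}$. Let $(y_i)$ be a sequence in $L$ which runs through a countable dense set, taking each value infinitely often. For $f\in B_L$, set
\[ \beta_i(f)=\frac1{4n+f(y_i)},\qquad\tau(f)=\sum_{i\geqslant1}(-1)^i\,t_i^{\beta_i(f)}\,\psi_i. \]
Since $t_i^{\beta_i(f)}\leqslant t_i^{\beta}$ with $\beta=1/(4n+1)$, the series converges uniformly and $\tau(f)\in B_K$. The inequality $|\psi_i(w)-\psi_i(w')|\leqslant(4d(w,w')/t_i)^{\beta}$, and the fact that at most two terms matter for a given pair $w,w'$, show that $\tau(f)\in\mathcal H_n$. The map $\tau:B_L\to B_K$ is Lipschitz, because the derivative of $s\mapsto t^{1/(4n+s)}$ is bounded uniformly for $|s|\leqslant1$ and $0<t\leqslant1$.

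Let $\mu(f)=\min(c_n(f),\dist(f,A))$, with $\mu=c_n$ if $A$ is empty. This function is $1$-Lipschitz, and positive exactly on $\Omega_n\setminus A$. Choose $\eta>0$ so small that the map $f\mapsto\eta\,\mu(f)\tau(f)$ is bounded by $\delta_n$ and $\delta_n$-Lipschitz. We define
\[ H_n(f)=[D(f)]_{c_n(f)\gamma_n}+\eta\,\mu(f)\,\tau(f). \]

\begin{step1}
The map $H_n$ is non-expansive, takes values in $B_K$ and vanishes outside $\Omega_n$; and $F_n$ maps $A$ bijectively onto $E$.
\end{step1}
\begin{proof}
At a point $k\in K$, the first term of $H_n(f)$ is bounded by $\gamma_n(k)$, and it is $\gamma_n(k)$-Lipschitz in $f$, since $\gamma_n(k)\geqslant\frac37$. The second term vanishes unless $k\in W_n$, in which case $\gamma_n(k)+\delta_n=1$. So $H_n$ is non-expansive with values in $B_K$. Both terms vanish if $c_n(f)=0$. For $a\in A$, we have $H_n(a)=D(a)$, and hence $F_n(a)=R(a)$.
\end{proof}

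\begin{step2}
The map $F_n$ sends $\Omega_n\setminus A$ injectively into $T_n$.
\end{step2}
\begin{proof}
Let $f\in\Omega_n\setminus A$, and write $h=H_n(f)$, $g=\Lambda_f(h)$, $\beta_i=\beta_i(f)$ and $\kappa=\eta\,\mu(f)>0$. The function $h-\kappa\tau(f)$ is Lipschitz on $K$. Hence $h\in\mathcal H_n$, so that $g\in\mathcal H_n$; and as $i\to\infty$,
\[ h(w_i)-h(p)=(-1)^i\kappa\,t_i^{\beta_i}+O(t_i). \]
By \eqref{L3}, we have $g(w_i)-g(p)=\lambda(f,p,h(w_i))-\lambda(f,p,h(p))+O(t_i)$. Since $\beta_i\leqslant\frac13$, it follows from \eqref{L2} that, for all large $i$,
\begin{equation}\label{tag}
\tfrac12\kappa\,t_i^{\beta_i}\leqslant(-1)^i\bigl(g(w_i)-g(p)\bigr)\leqslant2\kappa\,t_i^{\beta_i}.
\end{equation}
As $\beta_i\leqslant1/(4n-1)<1/(4n-3)$, this shows that $g\notin\mathcal H_{n-1}$. For the infinitely many large $i$ with $(-1)^ig(p)\geqslant0$, it gives $|g(w_i)|\geqslant|g(p)|+\frac12\kappa\,t_i^{1/3}$. So $g\notin F_0(B_L)$ by Lemma~\ref{F0}, and $g\in T_n$.

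Finally, \eqref{tag} implies that
\[ \frac{\log|g(w_i)-g(p)|}{\log t_i}-\beta_i(f)\longrightarrow0. \]
So if $f'\in\Omega_n\setminus A$ has the same image as $f$, then $\beta_i(f)-\beta_i(f')\to0$. By the choice of $(y_i)$, the functions $f$ and $f'$ agree on a dense set, and $f=f'$.
\end{proof}

This proves Lemma~\ref{local}.

\subsection{End of the proof}
Let $X_0=B_L\setminus\bigcup_{n\geqslant1}\Omega_n$ and $X_n=X_0\cup\Omega_1\cup\dots\cup\Omega_n$. We put $F=F_0$ on $X_0$, and we extend $F$ inductively so that
\begin{equation}\label{induction}
F\text{ is injective on }X_n,\text{ and }F(X_n)\text{ is a Borel set disjoint from }\textstyle\bigcup_{l>n}T_l.
\end{equation}
This holds for $n=0$, by Lemma~\ref{F0} and Theorem~\ref{dst}. Assuming it for $n-1$, apply Lemma~\ref{local} to the Borel set
\[ E_n=O_n\setminus\Bigl(F(X_{n-1})\cup\bigcup_{l\geqslant n}T_l\Bigr), \]
and put $F=F_n$ on $\Omega_n$. The sets $F(X_{n-1})$, $E_n$ and $T_n$ are pairwise disjoint and miss $\bigcup_{l>n}T_l$. So $F$ is injective on $X_n$, and $F_n(\Omega_n)$ is Borel by Theorem~\ref{dst}. This gives \eqref{induction}. We have thus defined an injection $F:B_L\to B_K$.

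\smallskip
\emph{The map $F$ is onto.} Let $g\in B_K$. If $g\notin Y$, then $g\circ\sigma\in X_0$ by Lemma~\ref{regions} (item~1), and $F(g\circ\sigma)=g$ by Lemma~\ref{F0}. If $g\in Y$, then $g$ belongs to infinitely many sets $O_n$ and to at most one set $T_l$. So there is $n$ with $g\in O_n\setminus\bigcup_{l\geqslant n}T_l$, and then $g\in F(X_{n-1})\cup E_n\subset F(X_n)$.

\smallskip
\emph{The map $F$ is non-expansive.} We have $F(f)=\Lambda_f(H(f))$, where $H=H_n$ on $\Omega_n$ for $n\geqslant0$, and $H=0$ elsewhere. So it is enough to show that $H$ is non-expansive. Let $f,f'\in B_L$. Since $H_n$ vanishes outside $\Omega_n$, the map $H$ agrees with a single $H_n$ at $f$ and $f'$, unless these points lie in two different sets $\Omega_n$. In that case, by connectedness, the segment $[f,f']$ contains a point $f''$ lying in none of these disjoint open sets, and
\[ \|H(f)-H(f')\|\leqslant\|f-f''\|+\|f''-f'\|=\|f-f'\|. \]

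\smallskip
\emph{The map $F$ is not an isometry.} Let $f\geqslant0$ have norm $1$ and vanish at some point of $\sigma^{-1}(p_0)$. Then $m(f)=0$ and $f\in X_0$, so $\|F(f)\|=\|\Lambda_f(0)\|\leqslant\frac18$, whereas $F(0)=0$.

\smallskip
The proof of Theorem~\ref{flexible} is complete, and so is that of Theorem~\ref{main}.

\section{Additional results}\label{S5}

We first prove Corollary~\ref{zero}. The back-and-forth argument in part 1) is a standard one; compare \cite{P}.

\begin{proof}[Proof of Corollary \ref{zero}]
The ``if'' parts follow from Corollary~\ref{hopf}. For the converses, by Theorem~\ref{main} we need a non-injective admissible map $K\to K$. Let $d$ be a compatible metric.

1) Let $\rho:K'\to K'$ be a non-injective continuous surjection. We construct two enumerations $(a_n)$ and $(b_n)$ of $K\setminus K'$ without repetitions, and points $z_n\in K'$, starting from a fixed ordering of $K\setminus K'$ of type $\omega$. If $n$ is odd, let $a_n$ be the first point not yet listed among the $a_i$, let $z_n$ be a point of $K'$ nearest to $a_n$, and let $b_n$ be a new point within $1/n$ of $\rho(z_n)$. If $n$ is even, let $b_n$ be the first point not yet listed among the $b_i$, choose $z_n$ so that $\rho(z_n)$ is a point of $K'$ nearest to $b_n$, and let $a_n$ be a new point within $1/n$ of $z_n$. For each $\eps>0$, only finitely many points are at distance at least $\eps$ from $K'$. Hence $d(a_n,z_n)\to0$ and $d(b_n,\rho(z_n))\to0$. So the map $\sigma$ defined by $\sigma=\rho$ on $K'$ and $\sigma(a_n)=b_n$ is continuous. It is admissible because the isolated points are dense, and it is not injective.

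2) Assume that $K'$ is infinite. If the isolated points are not dense in $K$, then $K$ has a clopen subset homeomorphic to $\{0,1\}^\N$, and we take the one-sided shift on this subset and the identity elsewhere. If they are dense, by 1) it is enough to see that $K'$ is not Hopfian. If $K'$ has a clopen subset homeomorphic to $\{0,1\}^\N$, we use the shift again. Otherwise the isolated points of $K'$ are dense in $K'$, so there is a convergent sequence $(x_n)_{n\geqslant1}$ of distinct isolated points of $K'$. We send $x_{n+1}$ to $x_n$ and fix all other points.
\end{proof}

Our last two results rest on the following fact, which adapts an argument from \cite[Section~4]{F}.

\begin{fact}\label{spike}
Let $K$ be a compact Hausdorff space with a dense set of isolated points. Let $F:B_K\to B_K$ be a normalized non-expansive bijection, and let $\sigma$ be given by Lemma~\ref{sigma}. Suppose that $\sigma(u)=\sigma(v)$ with $u\neq v$. Then there is $\xi\in C(K)$ with $\xi(u)=0$ such that, for all isolated points $x$ in some neighbourhood of $u$, the function $z_x=\frac12(1+\ind_{\{x\}})$ satisfies
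\[ 0<\bigl\|F(z_x)-\tfrac12\bigr\|\leqslant\xi(x). \]
\end{fact}
\begin{proof}
Let $f:K\to[0,1]$ be continuous, equal to $1$ near $u$, with $f(v)=0$. Put $\xi=F(f)\circ\sigma$. If $x$ is isolated, then $\sigma^{-1}(\sigma(x))=\{x\}$, so $0\leqslant\xi(x)\leqslant f(x)$ by \eqref{fibre}. By density, $\xi(v)=0$, and hence $\xi(u)=0$.

Let $x$ be isolated with $f(x)=1$. By \eqref{minmax} and \eqref{fibre}, $F(z_x)\geqslant\frac12$, with equality except possibly at $\sigma(x)$. Since $\|z_x-f\|\leqslant\frac12$, we have $F(z_x)(\sigma(x))\leqslant\xi(x)+\frac12$. Finally, $F(z_x)\neq F(\frac12)=\frac12$ by injectivity.
\end{proof}

The next theorem was proved in \cite{F} for zero-dimensional $K$.

\begin{theorem}
Let $K$ be a compact Hausdorff space with a dense set of isolated points. Then every non-expansive homeomorphism $F$ of $B_{C(K)}$ is an isometry.
\end{theorem}
\begin{proof}
We may assume that $F$ is normalized. If $\sigma$ is not injective, apply Fact~\ref{spike} and let $x\to u$ along isolated points. Then $F(z_x)\to F(\frac12)$ while $\|z_x-\frac12\|=\frac12$, which contradicts the continuity of $F^{-1}$. So $\sigma$ is injective, and $F$ is an isometry by Lemma~\ref{identity}.
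\end{proof}

We do not know whether this remains true for $K=[0,1]$. To finish, we show that metrizability cannot be removed from the ``only if'' part of Theorem~\ref{main}.

\begin{example}\label{nonmet}
Let $\Gamma^*=\Gamma\cup\{\infty\}$ be the one-point compactification of an uncountable discrete space $\Gamma$, and let $K$ be the one-point compactification of $\N\times\Gamma^*$. Gluing two copies of $\Gamma^*$ at $\infty$ produces a copy of $\Gamma^*$. Doing this with the first two copies in $K$ and shifting the others, we get a non-injective admissible map $K\to K$.

Nevertheless, $B_{C(K)}$ is plastic. Indeed, let $F$ be a normalized non-expansive bijection, and suppose that the associated map satisfies $\sigma(u)=\sigma(v)$ with $u\neq v$. Both points belong to $K'$, so we may assume that $u=(n,\infty)$ for some $n$. The function $\xi$ of Fact~\ref{spike} is continuous and vanishes at $u$, so it vanishes at all but countably many points of $\{n\}\times\Gamma$. But it is positive at all but finitely many of them. This contradiction shows that $\sigma$ is injective, and hence that $F$ is an isometry.
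\end{example}

\end{document}
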